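\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\tav}[1]{\overline{\langle{#1}\rangle}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dn}{dn}

\begin{document}
\title{Maximizing coherence of oscillations by modulated locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fixed waveform of given power that best suppresses the phase diffusion of a weakly noisy oscillator is known. We show that it can be beaten by modulating the waveform slowly, at the same mean power and without feedback. The activation energy of phase slips can grow in this way by an arbitrarily large factor. For every phase sensitivity function we determine the best activation energy to within a factor $1.62$. It is set by the largest Fourier amplitude of the sensitivity, however high the harmonic. Our lower bound on the diffusion constant holds at all noise intensities. It is attained in the limit of a pulse-like sensitivity, where the optimal force is an elliptic function.
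\end{abstract}

\maketitle

Noise makes the phase of a self-sustained oscillator diffuse, and this limits its quality as a clock. An external force can hold the phase in place~\cite{Kuramoto,PRK}. What then remains of the diffusion comes from rare phase slips, whose rate depends exponentially on the force. It therefore matters how a given forcing power is spent.

In this letter we ask how small the diffusion constant can be made if the waveform of the force is allowed to change slowly in time. For a fixed waveform the problem was posed by Pikovsky~\cite{Pikovsky}, following work on deterministic criteria~\cite{Harada,Zlotnik}. He solved it for strong and for weak noise; in the latter case the best force maximizes the depth of a potential. This criterion was taken up in Refs.~\cite{KatoNakao,Kato,Tanaka}, and a limit on weak-noise coherence at given power is the subject of Ref.~\cite{EPL}. To our knowledge the averaged phase dynamics is autonomous in all this work, as it is for subharmonic locking~\cite{ZlotnikLi}. Modulation may seem unpromising, because a weak one generically lowers activation energies~\cite{Smelyanskiy}. We will see, however, that a suitable modulation makes the barriers of many shallow wells add up.

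We work in the phase approximation,
\begin{equation}
\dot\varphi=\omega+s(\varphi)f(\Omega t,t)+\beta^{-1/2}\xi(t).
\end{equation}
Here $\xi$ is Gaussian white noise with correlation $2\delta(t-t')$, so the bare diffusion constant is $D_0=\beta^{-1}$. The phase sensitivity $s$ is square integrable. The force $f(\theta,t)$ is a trigonometric polynomial in $\theta$, of any degree, whose coefficients are piecewise smooth and $T$-periodic in $t$. If $T$ is a multiple of $2\pi/\Omega$, it is a periodic force with a long period. Brackets will denote the average over an angle, and a bar the average over $t$. We fix the mean power by
\begin{equation}
\tav{f^2}\le1 .
\label{eq:power}
\end{equation}

The force, noise, detuning and modulation rate are all taken small on the scale of $\omega$. As in Ref.~\cite{Pikovsky}, all our statements refer to the averaged equation for $\phi=\varphi-\Omega t$,
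\begin{equation}
\dot\phi=b(\phi,t)+\beta^{-1/2}\xi(t),\qquad b=c(t)+g(\phi,t).
\label{eq:model}
\end{equation}
In terms of the Fourier coefficients $S_k$ of $s$ and $F_k(t)$ of $f$, the detuning is $c=\omega-\Omega+S_0F_0$, and
\begin{equation}
g=\sum_{k\ne0}S_kF_{-k}e^{ik\phi}=-v',
\label{eq:g}
\end{equation}
where a prime means $\partial_\phi$ and $v$ is a periodic potential. We assume that $s$ has least period $2\pi$, and put
\begin{equation}
\Gamma=\max_{k\ge1}|S_k| ,\qquad\text{so that}\quad \tav{g^2}\le\Gamma^2 .
\label{eq:Gamma}
\end{equation}
(For least period $2\pi/d$, rescaling $\phi$ gives the results below with $\Gamma/d$ in place of $\Gamma$.) Let $D=\lim_{t\to\infty}\operatorname{Var}\phi(t)/2t$, and let $D_*(\beta)$ be its infimum over all forces and detunings. The best activation energy is
\begin{equation}
U_*=\liminf_{\beta\to\infty}\beta^{-1}\ln(D_0/D_*).
\end{equation}

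For a fixed waveform and $c=0$, the Lifson--Jackson formula~\cite{LJ} gives $\ln(D_0/D)=\Lambda(\beta v)$, where
\begin{equation}
\Lambda(u)=\ln\av{e^u}+\ln\av{e^{-u}} .
\end{equation}
The functional $\Lambda$ is even and convex, and $\Lambda(u)\le\osc u=\max u-\min u$. Also $\Lambda(\beta v)/\beta\to\osc v$ as $\beta\to\infty$. The Cauchy--Schwarz inequality, applied to $v(\phi+\Delta)-v(\phi)$, gives the sharp bound $\osc v\le U_0\av{f^2}^{1/2}$ with
\begin{equation}
U_0^2=8\max_\Delta\sum_{k\ge1}\frac{|S_k|^2}{k^2}\sin^2\frac{k\Delta}{2}.
\label{eq:U0}
\end{equation}
Thus $U_0$ is the activation energy of the optimal force of Ref.~\cite{Pikovsky}. Note that the $k$th harmonic enters it only through $|S_k|/k$.

Our main result is that, for every phase sensitivity,
\begin{equation}
\max\{U_0,\sqrt2\,\Gamma\}\le U_*\le\tfrac12(U_0+\pi\Gamma).
\label{eq:main}
\end{equation}
The two sides differ by a factor of at most $\frac12+\frac{\pi}{2\sqrt2}<1.62$, and high harmonics are no longer penalized. Moreover, $U_*>U_0$ whenever the optimal potential of Ref.~\cite{Pikovsky} has more than one well per period. The upper bound comes from an inequality valid for every force and every noise intensity,
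\begin{equation}
\ln\frac{D_0}{D}\le\min\Big\{\Phi(\beta^2\Gamma^2),\ \frac\beta2(U_0+\pi\Gamma)\Big\}.
\label{eq:floor}
\end{equation}
The function $\Phi(z)$ is given parametrically by
\begin{equation}
\Phi=2\ln\frac{E}{\kappa_1K},\qquad
z=\frac{4K}{\pi^2}\big[(1+\kappa_1^2)K-2E\big],
\label{eq:Phi}
\end{equation}
where $K,E$ are the complete elliptic integrals of modulus $\kappa\in(0,1)$ and $\kappa_1=\sqrt{1-\kappa^2}$.

We begin with arbitrary noise and prove~\eqref{eq:floor}. The first step is to show that $\Phi$ is increasing and concave, and that
\begin{equation}
\Phi(z)=\max\{\Lambda(u):\av{u'^2}\le z\}.
\label{eq:var}
\end{equation}
A maximizer exists, because the admissible $u$ with zero mean form a compact set in the uniform norm. For nonconstant $u$, $\Lambda(\lambda u)$ has a positive derivative in $\lambda>0$. Hence the constraint is saturated and its Lagrange multiplier is positive. The least period is $2\pi$: if it were $2\pi/n$ with $n>1$, then $u(\phi/n)$ would be a maximizer not saturating the constraint.

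Add a constant to $u$ so that $\av{e^u}=\av{e^{-u}}$. The Euler--Lagrange equation is then $u''=-\mathrm{const}\cdot\sinh u$ with a positive constant. Up to translation, a solution is fixed by this constant and by $\max u$. The identity $(\ln\dn)''=\kappa_1^2\dn^{-2}-\dn^2$ therefore shows that the solutions of least period $2\pi$ are
\begin{equation}
u(\phi)=\ln\big[\kappa_1^{-1}\dn^2(K\phi/\pi,\kappa)\big].
\label{eq:dn}
\end{equation}
For them $u'^2=(2K/\pi)^2(1+\kappa_1^2-\dn^2-\kappa_1^2\dn^{-2})$. Both $\dn^2$ and $\kappa_1^2\dn^{-2}$ have mean $E/K$, which gives~\eqref{eq:Phi}. The standard derivatives of $K$ and $E$ yield
\begin{equation}
\begin{gathered}
\frac{dz}{d\kappa}=\frac{8(K-E)(E-\kappa_1^2K)}{\pi^2\kappa\kappa_1^2}>0,\\
\frac{d\Phi}{dz}=\frac{\pi^2}{4KE},\qquad
\frac{d(KE)}{d\kappa}=\frac{E^2-\kappa_1^2K^2}{\kappa\kappa_1^2}.
\end{gathered}
\end{equation}
The first line shows that $z$ determines $\kappa$, which proves~\eqref{eq:var}. The last expression is positive because $\Phi>0$, so $\Phi$ is concave. Finally, $\osc u\le\pi\av{|u'|}$ implies
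\begin{equation}
\Phi(z)\le\pi\sqrt z.
\label{eq:sqrt}
\end{equation}

Now take any force. We use two standard facts of periodic homogenization~\cite{BLP,Garnier}. The Fokker--Planck equation $\partial_t\rho=-(b\rho)'+D_0\rho''$ has a unique positive solution that is periodic in $\phi$ and $t$ and has $\av\rho=1$. Further,
\begin{equation}
D=D_0\,\tav{\rho\,(1+\chi')^2},
\end{equation}
where the periodic corrector $\chi$ makes $\phi+\chi(\phi,t)$, minus the mean drift, a martingale. By the Cauchy--Schwarz inequality, $\av{\rho(1+\chi')^2}\av{\rho^{-1}}\ge\av{1+\chi'}^2=1$. With $w=\ln\rho$, Jensen's inequality in time then gives
\begin{equation}
\ln(D_0/D)\le\overline{\Lambda(w)} .
\label{eq:w}
\end{equation}
The function $w$ obeys $\partial_tw=-b'-bw'+D_0(w''+w'^2)$. Averaging over $\phi$ and $t$ removes the detuning and leaves $\tav{w'^2}=\beta\tav{gw'}$. For $y=2w+\beta v$ this says
\begin{equation}
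\tav{y'^2}=\tav{(2w'-\beta g)^2}=\beta^2\tav{g^2}\le\beta^2\Gamma^2 .
\end{equation}
Since $w=(y-\beta v)/2$, the convexity of $\Lambda$ and the concavity of $\Phi$ give
\begin{equation}
\ln(D_0/D)\le\tfrac12\overline{\Lambda(\beta v)}+\tfrac12\Phi(\beta^2\Gamma^2).
\end{equation}
Here $\overline{\Lambda(\beta v)}$ is at most $\Phi(\beta^2\Gamma^2)$ by~\eqref{eq:Gamma} and~\eqref{eq:var}, and at most $\beta U_0$ by~\eqref{eq:power}. Together with~\eqref{eq:sqrt}, this proves~\eqref{eq:floor}.

If $s$ is a pulse of one sign whose width tends to zero at fixed area, then $|S_k|/\Gamma\to1$ for each $k$. In this limit any $g$ with $\av{g^2}\le\Gamma^2$ can be approximated, so we may take $\beta v$ to be~\eqref{eq:dn}. The problem is then solved exactly at every noise intensity:
\begin{equation}
D_*=D_0\Big(\frac{\kappa_1K}{E}\Big)^2,\qquad
f(\theta)\propto\frac{\operatorname{sn}\operatorname{cn}}{\dn}\Big(\frac{K\theta}{\pi},\kappa\Big),
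\end{equation}
with $z=\beta^2\Gamma^2$ in~\eqref{eq:Phi}. The force changes from a sine to a square wave as the noise decreases, and no modulation improves on it.

Inequality~\eqref{eq:w} also shows that, for any $s$, detuning a fixed waveform cannot raise the activation energy above $U_0$. For $c>0$ (the case $c<0$ is symmetric),
\begin{equation}
\rho(\phi)\propto\int_0^\infty e^{\beta[v(\phi+x)-v(\phi)-cx]}\,dx .
\end{equation}
The integral lies between $[\beta(c+\max|g|)]^{-1}$ and $e^{\beta U_0}/(\beta c)$, and $|g|\le\av{s^2}^{1/2}$. Thus $\osc w\le\beta U_0+O(\ln\beta)$ for $c\ge1/\beta$. For smaller $c$ we use $(w+\beta v)'\le\beta c$, which gives $\osc w\le\beta U_0+2\pi$.

We turn to weak noise and construct forces that exceed $U_0$. Take a fixed waveform with $\av{f^2}\le1$ and any detuning, and let $b_0(\phi)$ be the resulting drift. Choose points $r-2\pi<a<r$ and write $x_\pm=\max(\pm x,0)$. We claim that
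\begin{equation}
U_*\ge B=\min\Big\{\int_a^r(b_0)_-\,d\phi,\ \int_{r-2\pi}^a(b_0)_+\,d\phi\Big\}.
\label{eq:B}
\end{equation}
Each integral is the sum of all the ascents on the way from $a$ to an end of the interval, with no credit for the descents.

The force alternates a long \emph{hold}, during which the drift is $b_0$, with a short \emph{reset}, which sweeps almost all of $(r-2\pi,r)$ back to $a$. In a static potential the noise can cross the barriers one at a time, waiting in each well as long as necessary. With resets it must cross them all during one hold, and the probabilities multiply. The principle is that of repeatedly correcting small shifts, familiar from error-correcting codes~\cite{GKP}. Here it requires no measurement.

To prove~\eqref{eq:B} we need to pass from slip times to $D$. Let $Z$ be the difference of two independent solutions of~\eqref{eq:model} that start at the same point. Let $t_0=0$, and let $t_{n+1}$ be the first time after $t_n$ at which $|Z-Z(t_n)|=2\pi$. At time $t_n$ the two copies coincide on the circle. By exchange symmetry, the next step is $\pm2\pi$ with equal probabilities, given the past.

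Suppose that the mean duration of a step is at least $\tau$, whatever its initial point and time. Let $n(t)$ be the first $n$ with $t_n>t$. Optional stopping gives
\[
\mathbb E\,Z(t_{n(t)})^2=4\pi^2\,\mathbb E\,n(t),\qquad
\tau\,\mathbb E\,n(t)\le\mathbb E\,t_{n(t)} .
\]
We have $\mathbb E\,t_{n(t)}=t+O(1)$, because mean exit times from an interval of length $4\pi$ are bounded at fixed $\beta$. Also $|Z(t)-Z(t_{n(t)})|\le4\pi$ and $\mathbb E\,Z(t)^2\sim4Dt$. Therefore
\begin{equation}
D\le\pi^2/\tau .
\label{eq:tau}
\end{equation}
If $b$ is odd in $\phi$, the same argument applies to $Z=\phi$ started at $0$. It gives $D\le2\pi^2/\tau$, where $\tau$ now bounds from below the mean time to go from $0$ to $\pm2\pi$.

By continuity of $B$ we may assume that the hold has power strictly below $1$, and by translation that $a=0$. Fix a small $\delta>0$, and put $M=\max|b_0|$ and
\[
J=[-2\delta,2\delta],\qquad I_j=[r-2\pi+j\delta,\ r-j\delta],\quad j=1,2 .
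\]

We first design the reset. By~\eqref{eq:g}, the force can produce any multiple of the vector fields $\cos k\phi\,\partial_\phi$ and $\sin k\phi\,\partial_\phi$ with $S_k\ne0$. The fields $e_k=e^{ik\phi}\partial_\phi$ satisfy $[e_k,e_{-l}]=-i(k+l)e_{k-l}$, and the available $k$ have greatest common divisor $1$. By Euclid's algorithm, the Lie algebra that they generate contains $\cos\phi\,\partial_\phi$, $\sin\phi\,\partial_\phi$ and $\partial_\phi$.

Let the fields act simultaneously on two points $x_1<x_2<x_1+2\pi$. Such pairs form a connected manifold, and the last three fields span its tangent plane everywhere. Under this condition the Chow--Rashevskii theorem~\cite{AS} states that any two pairs are joined by finitely many integral curves of the available fields. (For Lie-bracket control of phase oscillators, see Ref.~\cite{Li}.) So there is a force, piecewise constant on a unit time interval, whose drift $g$ takes the ends of $I_1$ to $-\delta$ and $\delta$. The flow preserves order. It therefore maps $I_1$ onto $[-\delta,\delta]$, and all intermediate images have length at most $2\pi-3\eta$ for some $\eta\in(0,\delta)$.

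We run this force in a short time $t_r$, with its amplitude multiplied by $1/t_r$. In the rescaled time the detuning is $t_rc$ and the noise intensity is $t_r/\beta$. By Gronwall's inequality, the phase deviates from the flow just constructed by at most
\[
C_1\Big(t_r|c|+\sqrt{2t_r/\beta}\,\max_{[0,1]}|\mathcal W|\Big),
\]
where $\mathcal W$ is a standard Wiener process and $C_1$ is independent of $t_r$ and $\beta$. We say that the reset fails if the deviation exceeds $\eta$. For small $t_r$ this has probability at most $4e^{-C_2\beta/t_r}$, with $C_2>0$ also independent of $t_r$ and $\beta$. We fix $t_r$ so small that $C_2/t_r>B$. A successful reset takes $I_1$ into $J$.

The reset uses a finite energy. We can therefore fix a hold duration $t_h\ge1$ so long that the cycle, of length $T=t_h+t_r$, satisfies~\eqref{eq:power}. The force is now completely specified and does not depend on $\beta$.

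A hold fails if the phase, starting in $J$, leaves $I_1$. On a fixed time interval, the Freidlin--Wentzell theorem~\cite{FW} bounds the probability of a closed set of paths by $e^{-\beta[A-o(1)]}$, uniformly over a compact set of initial points. Here $A$ is the infimum of the action $\frac14\int(\dot\phi-b_0)^2dt$ over these paths. Pointwise,
\begin{equation}
\tfrac14(\dot\phi-b_0)^2\ge(b_0)_-\dot\phi,\qquad
\tfrac14(\dot\phi-b_0)^2\ge-(b_0)_+\dot\phi .
\end{equation}
The right-hand sides are total derivatives. Hence every path from $J$ to an end of $I_1$ has action at least $B-3M\delta$. For large $\beta$, a cycle starting in $J$ thus fails with probability at most
\begin{equation}
\epsilon=e^{-\beta(B-4M\delta)} .
\end{equation}
Two copies that start a cycle in the same $2\pi$-translate of $J$ stay less than $2\pi$ apart until one of them fails.

It remains to treat two copies that start together at an arbitrary point and time. Follow the noiseless orbit to the end of the first complete hold, which takes a time at most $2T$. If the orbit does not end in $I_2+2\pi\mathbb Z$, add to it a linear ramp of height $4\delta$ during the last unit of time. The resulting path ends in $I_2+2\pi\mathbb Z$, and its action is at most $4\delta^2(1+\max|b_0'|)^2$. This is less than $\delta$ for small $\delta$.

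A copy stays within $\delta$ of this path if its integrated noise stays in a small uniform ball around the integrated control that produces the path. By Gronwall's inequality the radius can be chosen independently of $\beta$ and of the start. By the Cameron--Martin formula, the probability of this ball is at least $e^{-\beta\times\text{action}}$ times that of the centered ball, which tends to $1$. So, for large $\beta$, with probability at least $e^{-2\beta\delta}$ both copies reach the same translate of $I_1$ without separating. They then survive the reset and $n$ further cycles with probability at least $(1-2\epsilon)^{n+1}$. We may therefore take
\begin{equation}
\tau=Te^{-2\beta\delta}\,\frac{(1-2\epsilon)^2}{2\epsilon}
\end{equation}
in~\eqref{eq:tau}. This gives $U_*\ge B-(4M+2)\delta$, and $\delta\to0$ proves~\eqref{eq:B}.

The construction can also meet the requirement of Ref.~\cite{Pikovsky} that the phase have no mean drift. For this, alternate the cycle with its mirror image $-b(-\phi,t)$, which has the same power and obeys the same estimates. The mean drift then vanishes by symmetry. The alternating detuning $\pm c$ is realized at $\Omega=\omega$ by a periodic phase modulation of the waveform.

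To complete the proof of~\eqref{eq:main}, choose $N$ with $|S_N|=\Gamma$ and hold with this harmonic alone, $b_0=-\sqrt2\,\Gamma\sin N\phi$. With $a=0$ and $r=\pi$, Eq.~\eqref{eq:B} gives
\begin{equation}
U_*\ge\frac{2\sqrt2\,\Gamma}{N}\Big\lceil\frac N2\Big\rceil\ge\sqrt2\,\Gamma .
\label{eq:harm}
\end{equation}
The bound $U_*\ge U_0$ holds because fixed waveforms are admissible.

Next, hold with the optimal waveform of Ref.~\cite{Pikovsky}, and put $a$ and $r$ at the global minimum and maximum of $v$. (For Fourier truncations of this waveform $g$ converges uniformly, so~\eqref{eq:B} applies.) Both integrals in~\eqref{eq:B} are at least $U_0$. If $v$ has a second well, it is not monotone on one of the two arcs, and that integral is strictly larger. A small detuning of the appropriate sign raises the other one too. Hence $U_*>U_0$, as stated.

As a first example we take the bi-harmonic sensitivity of Ref.~\cite{Pikovsky},
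\begin{equation}
s=2\sqrt q\cos\varphi+2\sqrt{1-q}\cos2\varphi .
\end{equation}
For $q<1/2$, Eq.~\eqref{eq:U0} gives $U_0=\sqrt{2/(1-q)}$, attained with
\[
g\propto q\cos\phi+\sqrt{(1-q)(1-2q)/2}\,\cos2\phi .
\]
There are two wells when the second coefficient exceeds the first. So modulation beats every fixed waveform by an exponentially large factor for all $0<q<1/3$. For an explicit gain, take $b_0=\sqrt{2(1-q)}\,(\sin\alpha-\sin2\phi)$. Its positive and negative lobes have areas
\[
\sqrt{2(1-q)}\,[\cos\alpha+(\alpha\pm\pi/2)\sin\alpha].
\]
Let $[r-2\pi,a]$ be one positive lobe, so that $[a,r]$ contains two negative ones. With $\alpha=0.219$ we obtain $U_*\ge1.36(1-q)U_0$. If the second harmonic of $s$ is replaced by the third, then $U_0=\frac{2\sqrt2}{3}\sqrt{1+8q}$, and~\eqref{eq:harm} doubles the activation energy as $q\to0^+$.

The second example is a short biphasic response, $s(\varphi)=\ell^{-1}h(\varphi/\ell)$ for $|\varphi|\le\pi$, where $h\ne0$ is smooth, has compact support and has zero integral. Here $|S_k|\le\mathrm{const}\cdot\min(\ell k,1)$, so $U_0=O(\sqrt\ell)$ as $\ell\to0$, whereas $\Gamma$ tends to a positive limit. Thus $U_*/U_0$ diverges at least as $\ell^{-1/2}$. The bounds~\eqref{eq:main} become
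\begin{equation}
1.41\,\Gamma<U_*<1.58\,\Gamma\qquad\text{for small }\ell .
\end{equation}

The third example shows that the upper bound is sharp also when modulation helps. Let $s$ consist of an odd number $N$ of equally spaced pulses of the same sign. Let their widths tend to zero and their areas tend to a common value, while the least period remains $2\pi$. Then $|S_k|/\Gamma$ tends to $1$ if $N$ divides $k$, and to $0$ otherwise. Since $\max_x\sum_{j\ge1} j^{-2}\sin^2jx=\pi^2/8$, the limit of $U_0$ is $\pi\Gamma/N$. The hold can approximate $b_0=-\Gamma\operatorname{sgn}\sin N\phi$, for which $B=\pi\Gamma(N+1)/2N$. This equals the upper bound in~\eqref{eq:main}, so in the limit
\begin{equation}
U_*=\tfrac12(U_0+\pi\Gamma)=\tfrac12(N+1)\,U_0 .
\end{equation}
In contrast, if the first harmonic of $s$ is the largest, then $U_0\ge2\sqrt2\,\Gamma$ and~\eqref{eq:main} gives $U_*<1.06\,U_0$. For such oscillators the force of Ref.~\cite{Pikovsky} is nearly optimal even among modulated ones.

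Finally we compare the constraint~\eqref{eq:power} with the stricter one that $\av{f^2}\le1$ at every instant. The resets may violate it, but the gain over $U_0$ is unbounded even without them. Let $N>12$ and $\gamma=\min(|S_N|,|S_{N+1}|)>0$. A force made of four tones, obeying the stricter constraint, produces the odd drift
\begin{equation}
b=\sqrt2\,\gamma\,[\cos\nu t\,\sin N\phi+\sin\nu t\,\sin(N+1)\phi].
\label{eq:four}
\end{equation}
Its wells travel towards $\phi=0$ from both sides and carry the phase with them, as in transport by traveling waves~\cite{LB,JL}. We show that, for fixed small $\nu>0$,
\begin{equation}
\liminf_{\beta\to\infty}\frac1\beta\ln\frac{D_0}{D}\ge\frac\gamma7\,\frac{N-12}{N+1}.
\label{eq:belt}
\end{equation}

Write $b=R\sin(\Theta+\nu t)$, where $Re^{i\Theta}=\sqrt2\gamma[\sin(N+1)\phi+i\sin N\phi]$. Then
\begin{align*}
R^2&=2\gamma^2[1-\cos\phi\,\cos(2N+1)\phi],\\
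R^2\Theta'&=2\gamma^2[N\sin\phi-\sin N\phi\,\cos(N+1)\phi].
\end{align*}
On $[\pi/3,2\pi/3]$ we thus have $R\ge\gamma$, $\Theta'>0$ and $R/\Theta'\ge\gamma/(2N+2)$. Between successive zeros of $\sin N\phi$ the angle $\Theta$ increases by $\pi$, so its total increase on this interval is at least $N\pi/3-2\pi$.

Put $\mu=3\gamma/(7N+7)$, so that $m=\min\Theta'(R-\mu\Theta')>0$ on the interval, and take $\nu<m$. Let $p$ be the periodic function with $dp/dx=(\sin x)_--1/\pi$; it has $\osc p<2$. Define
\[
W(\phi,t)=\mu\,[\Theta/\pi+p(\Theta+\nu t)].
\]
With $\sigma=[\sin(\Theta+\nu t)]_-$ we have $W'=\mu\Theta'\sigma$, and
\begin{equation}
\begin{aligned}
\partial_tW+bW'+W'^2&\le\mu\,[\nu(\sigma-1/\pi)-m\sigma^2]\\
&\le\mu\nu\Big(\frac{\nu}{4m}-\frac1\pi\Big)<0 .
\end{aligned}
\end{equation}
Moreover, $\min_tW(2\pi/3,t)$ exceeds by more than $\mu(N/3-4)$ the maximum $W_1$ of $W$ over a sufficiently thin strip next to $\phi=\pi/3$. Both strict inequalities survive a slight smoothing of $p$. For $\mathcal L=\partial_t+b\partial_\phi+\beta^{-1}\partial_\phi^2$ and large $\beta$, it follows that $\mathcal Le^{\beta W}\le0$ on the interval.

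Multiply $e^{\beta W}$ by a smooth cutoff that rises from $0$ to $1$ across the strip, and extend it to an even function $\Psi$ that vanishes for $|\phi|\le\pi/3$. Then $\mathcal L\Psi\le Ce^{\beta W_1}$, with $C$ independent of $\beta$. By Dynkin's formula, the mean time to go from $0$ to $\pm2\pi/3$, and hence to $\pm2\pi$, is at least $C^{-1}e^{\beta\mu(N/3-4)}$ for any initial time. The version of~\eqref{eq:tau} for odd drifts now gives~\eqref{eq:belt}. For the short biphasic response, choose $N\sim1/\ell$ at the peak of the spectrum. The right-hand side of~\eqref{eq:belt} then approaches $\Gamma/7$, while $U_0\to0$.

In conclusion, the best fixed waveform is in general not the best way to spend a given forcing power. With slow modulation, the optimal activation energy lies between $\sqrt2$ and $\pi$ times the largest Fourier amplitude of the phase sensitivity, and Eq.~\eqref{eq:main} locates it within a factor $1.62$. In the limit of narrow pulses the optimum is found exactly: at all noise intensities for one pulse, and at weak noise for an odd number of equally spaced ones. The exact value of $U_*$ for a general sensitivity remains open. We have also not estimated how weak the noise must be for the modulated forces to win.

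\end{document}
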